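\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newcommand{\conv}{\mathop{\rm conv}\nolimits}

\title{THE THIRTEEN SPHERES PROBLEM BY HAND}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At most twelve nonoverlapping unit balls can touch a unit ball in ${\bf R}^3$. We give a short proof of this theorem of Sch\"utte and van der Waerden. A triangulation of the sphere with thirteen or more vertices has a vertex of degree at least six, and one linear inequality between area and angle shows that the triangles around it leave too little room for the others. The proof needs no computer, no deformation of configurations and no analysis of planar graphs.
\end{abstract}

\medskip

{\bf Keywords:} Kissing number, thirteen spheres, Delaunay triangulation, spherical area

\section{Introduction}

How many unit balls with disjoint interiors can be tangent to a given unit ball in ${\bf R}^d$? The answer is called the {\it kissing number} $k(d)$. Whether $k(3)$ is 12 or 13 is a question traditionally traced to a conversation of Newton and Gregory in 1694.

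Sch\"utte and van der Waerden \cite{SW} proved in 1953 that $k(3)=12$. Leech \cite{Lee} outlined a shorter argument, on which Maehara \cite{Ma} based a complete elementary proof. In that approach a series of area estimates forces a planar graph of a special kind, which is then shown not to exist. Other geometric proofs are due to Hsiang \cite{Hs} and B\"or\"oczky \cite{Bor}.

A second group of proofs uses positive definite functions. Anstreicher \cite{Ans} combined linear programming with Delaunay triangulations, Musin \cite{Mus} extended Delsarte's method, and Bachoc and Vallentin \cite{BV} used semidefinite programming. The shortest earlier proof known to us is Glazyrin's simplification \cite{Gl} of Musin's. It takes a polynomial of degree 9, found by computer, whose coefficients have eight decimals. It then moves up to three points of a cap into extremal positions and bounds several maxima numerically; these inequalities are written out in a separate file.

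Here we return to areas, and the framework is borrowed. The lower bound for the area of a single triangle, Lemma 2$(ii)$, is Fejes T\'oth's \cite{FT}. The plan of finding surplus area around a vertex of degree at least six is, as we recall it, that of Hsiang \cite{Hs}. Our contribution is the way the surplus is estimated. We subtract from the angle of each triangle a correction for each adjacent side longer than $90^\circ$. After this, one linear inequality, (5) below, holds for every triangle separately, and it only remains to add. Its proof evaluates two concave functions at the ends of intervals. Apart from $\pi$, the only constant needed accurately is $\arccos(1/3)$.

\section{$k(3)=12$}

Angles are measured in radians, and $1^\circ$ stands for the number $\pi/180$. Let $ABC$ be a triangle on the unit sphere ${\bf S}^2$ with sides $a,b,c$, opposite angles $\alpha,\beta,\gamma$ and circumradius $R<90^\circ$. Denote {\em half} of its area by $\delta$. We call
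$$x=\frac{\beta+\gamma-\alpha}{2},\qquad y=\frac{\gamma+\alpha-\beta}{2},\qquad z=\frac{\alpha+\beta-\gamma}{2}$$
the {\em base angles} at the sides $a,b,c$. (They are the signed angles between the sides and the radii of the circumcircle drawn to their ends.) Since the area equals $\alpha+\beta+\gamma-180^\circ$,
\begin{equation}
\alpha=y+z,\qquad \delta=x+y+z-90^\circ=\alpha+x-90^\circ.
\end{equation}
Put $p=\cos a$, $q=\cos b$, $r=\cos c$ and $V=|\det(A,B,C)|>0$.

\begin{lemma}
The base angles lie in $(-90^\circ,90^\circ)$, and the following hold for every labelling of the vertices.

\smallskip
\noindent $(i)\;\; \cot\alpha=(p-qr)/V$ and $\tan x=(1+p-q-r)/V$.

\smallskip
\noindent $(ii)\;\; \sin\delta=\tan(b/2)\tan(c/2)\cos x$.

\smallskip
\noindent $(iii)\;\; \tan(a/2)=\tan R\,\cos x$.

\smallskip
\noindent $(iv)\;$ Let $A'BC$ be a triangle on the other side of the great circle $BC$, with base angle $x'$ at $BC$. If $A'$ lies in the closed half-space that is bounded by the plane $ABC$ and contains the origin, then $x+x'\geqslant 0$.
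\end{lemma}

Parts $(i)$--$(iii)$ are classical trigonometry (cf.\ \cite{Tod}). Part $(iv)$ is the known angle form of the Delaunay condition (cf.\ \cite{Lei} for the hyperbolic case). All four are verified in the Appendix.

Let\footnote{This is the dihedral angle of a regular tetrahedron. We use only $70.528^\circ<\tau<70.53^\circ$, which follows from the series $90^\circ-\tau=\arcsin\frac13=\frac13+\frac1{162}+\frac1{3240}+\ldots=0.33983\ldots$}
$$\tau=\arccos\frac13=70.5287\ldots^\circ,\qquad \delta_0=\frac{3\tau}{2}-90^\circ.$$
These are the angle and the half-area of the regular triangle with side $60^\circ$. Note that $\tan\tau=2\sqrt2$ and $\tan(\tau/2)=1/\sqrt2$. The function
$$f(t)=t+\arctan(2\cot t)-90^\circ,\qquad 0<t<90^\circ,$$
satisfies $f(\tau/2)=f(\tau)=\delta_0$. It is concave, because $f'(t)=1-2/(1+3\cos^2t)$ decreases.

Call a triangle {\em admissible} if $a,b,c\geqslant 60^\circ$ and $R<60^\circ$. For such a triangle Lemma 1$(iii)$ gives $\cos x>1/3$ and $\tan(a/2)<\sqrt3$. Hence
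\begin{equation}
x,y,z<\tau,\qquad -\tfrac12<p,q,r\leqslant\tfrac12 .
\end{equation}

\begin{lemma}
In an admissible triangle,

\smallskip
\noindent $(i)\;\; \delta\geqslant f(t)$ whenever $t\in\{\alpha,\beta,\gamma,x,y,z\}$ and $0<t<90^\circ$;

\smallskip
\noindent $(ii)\;\; \delta\geqslant\delta_0$.
\end{lemma}

\begin{proof}
By Lemma 1$(i)$,
\begin{equation}
V(\tan x-2\cot\alpha)=\left(\tfrac12-p\right)+2\left(\tfrac12-q\right)\left(\tfrac12-r\right)\geqslant0 .
\end{equation}
So if one of $\alpha,x$ equals $t\in(0,90^\circ)$, the other is at least $\arctan(2\cot t)$, and (1) gives $\delta\geqslant f(t)$. The same applies to the pairs $\beta,y$ and $\gamma,z$.

For $(ii)$, let $x$ be the largest base angle, so that $\alpha=y+z\leqslant 2x$. If $x<\tau/2$, then $\alpha<\tau$ and $\tan x<1/\sqrt2<2\cot\alpha$, contrary to (3). Thus $\tau/2\leqslant x<\tau$, and $\delta\geqslant f(x)\geqslant\delta_0$ by concavity.
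\end{proof}

Two unit balls tangent to ${\bf S}^2$ from outside have disjoint interiors exactly when their points of tangency are at least $60^\circ$ apart. Fix a set $X\subset{\bf S}^2$ with this separation and with the largest possible number of points, $n=k(3)$.

No point can be added to $X$, so for each unit vector $e$ some $A\in X$ has $\langle e,A\rangle>1/2$. Therefore the origin is interior to the polytope $\conv X$, and the plane of each face is at distance greater than $1/2$ from it. Cut the faces into triangles by diagonals, and project them from the origin onto ${\bf S}^2$. This gives a {\em Delaunay triangulation} of the sphere with vertex set $X$. All its triangles are admissible, since the distance from the origin to the plane $ABC$ is $\cos R$. By convexity, Lemma 1$(iv)$ applies to any two triangles with a common edge.

\begin{lemma}
Let $\delta_1,\ldots,\delta_m$ be the half-areas of the triangles around a vertex of this triangulation. Then
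$$\sum_{i=1}^m(\delta_i-\delta_0)\geqslant\frac{m\tau-360^\circ}{5}.$$
\end{lemma}

Section 3 contains the proof.

\medskip

\noindent{\bf Theorem.} $k(3)=12.$

\begin{proof}
The twelve unit vectors obtained from $(\pm1,\pm1,0)/\sqrt2$ by permuting coordinates have pairwise inner products at most $1/2$. So $n\geqslant12$.

Suppose that $n\geqslant13$. By Euler's formula there are $2n-4\geqslant22$ triangles. They have $6n-12>5n$ corners, so some vertex belongs to $m\geqslant6$ triangles. The half-areas of all the triangles add up to $2\pi=360^\circ$. Apply Lemma 3 to the triangles at this vertex and Lemma 2$(ii)$ to the rest:
$$360^\circ\geqslant22\,\delta_0+\frac{6\tau-360^\circ}{5}=34.2\,\tau-2052^\circ .$$
Since $\tau>70.528^\circ$, the right side exceeds $360.05^\circ$. This is a contradiction.
\end{proof}

\section{Proof of Lemma 3.}

Put $\sigma=90^\circ-\tau/2$ and $K=5\delta_0+\tau=8.5\,\tau-450^\circ$. Then $\cos\sigma=1/\sqrt3$ and $\tan\sigma=\sqrt2$. From $\tau<70.53^\circ$ we get $K<149.6^\circ$ and $\sigma>54.7^\circ$. Also $5/3>95.4^\circ$, so
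\begin{equation}
K<150^\circ<\tfrac53+\sigma .
\end{equation}

\begin{proof}
{\bf 1.} Call an edge {\em long} if its length exceeds $90^\circ$, and {\em short} otherwise. Let $A$ be the given vertex and $ABC$ one of its triangles. The {\em reduced angle} $\theta$ of this triangle is what remains of $\alpha=y+z$ when the base angles at long sides are dropped:
$$\theta=\begin{cases}
y+z & \mbox{if $b$ and $c$ are short},\\
y & \mbox{if $b$ is short and $c$ is long},\\
z & \mbox{if $b$ is long and $c$ is short},\\
0 & \mbox{if $b$ and $c$ are long}.
\end{cases}$$
The angles at $A$ add up to $360^\circ$. For each long edge at $A$ we have dropped the two base angles at that edge, and their sum is nonnegative by Lemma 1$(iv)$. Hence $\theta_1+\ldots+\theta_m\leqslant360^\circ$. The lemma will therefore follow by summation once we show that each triangle satisfies
\begin{equation}
5\delta+\theta\geqslant 5\delta_0+\tau=K.
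\end{equation}

\medskip

{\bf 2.} We first prove (5) for $\theta\geqslant\sigma$. If $\theta\geqslant\tau$, it follows from $\delta\geqslant\delta_0$. If $\sigma\leqslant\theta\leqslant\tau$, then $\theta$ is one of $\alpha,y,z$, so $5\delta+\theta\geqslant5f(\theta)+\theta$ by Lemma 2$(i)$. The right side is concave in $\theta$ and equals $K$ at $\theta=\tau$. At $\theta=\sigma$ it exceeds $K$ by (4), because
$$f(\sigma)=2\sigma-90^\circ=90^\circ-\tau=\arcsin\tfrac13>\tfrac13 .$$

\medskip

{\bf 3.} Let $b$ and $c$ be short. Then $0\leqslant q,r\leqslant1/2$, so
$$(1-q^2)(1-r^2)-3\left(\tfrac12-qr\right)^2=\tfrac14-(q-r)^2+qr(1-2qr)\geqslant0 .$$
By the law of cosines,
$$\cos\alpha\leqslant\frac{1/2-qr}{\sqrt{(1-q^2)(1-r^2)}}\leqslant\frac1{\sqrt3}.$$
Thus $\theta=\alpha\geqslant\sigma$, and {\bf 2} applies.

\medskip

{\bf 4.} We may now assume by symmetry that $c$ is long. Then $r<0$, so $1+p-q-r$ and $1+q-p-r$ are positive by (2). Also $\tan(c/2)>1$ and $\tan(a/2)\geqslant1/\sqrt3$. Parts $(i)$ and $(ii)$ of Lemma 1 give
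\begin{equation}
x>0,\qquad y>0,\qquad \sin\delta\geqslant\frac{\cos y}{\sqrt3}.
\end{equation}

Suppose that $b$ is short. Then $\theta=y$, and by {\bf 2} we need only consider $0<\theta<\sigma$. Since $\delta\geqslant\sin\delta$,
$$5\delta+\theta\geqslant\frac{5}{\sqrt3}\cos\theta+\theta .$$
The right side is concave on $[0,\sigma]$. Its values at the ends are $5/\sqrt3>5\pi/6=150^\circ$ and $5/3+\sigma$. Both exceed $K$ by (4).

\medskip

{\bf 5.} Finally, let both $b$ and $c$ be long. By (4) it is enough to show that $\delta\geqslant30^\circ$. Suppose $\delta<30^\circ$. Then (6) gives $y>30^\circ$, and by symmetry $z>30^\circ$. Lemma 1$(ii)$ gives $\cos x\leqslant\sin\delta<1/2$, so $x>60^\circ$ because $x$ is positive. But then $\delta=x+y+z-90^\circ>30^\circ$, a contradiction.

This proves (5) in all cases.
\end{proof}

\section*{Appendix. Proof of Lemma 1.}

We use the Gram determinant $V^2=1-p^2-q^2-r^2+2pqr$ and the laws of cosines and sines in the form
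$$\sin b\,\sin c\,\cos\alpha=p-qr,\qquad \sin b\,\sin c\,\sin\alpha=V.$$

\begin{proof}
$(i)$ These two laws say that $\alpha$ is the argument of the complex number $p-qr+iV$, which gives the formula for $\cot\alpha$. Let $x^*,y^*,z^*\in(-90^\circ,90^\circ)$ be the arguments of
$$V+i(1+p-q-r),\qquad V+i(1+q-r-p),\qquad V+i(1+r-p-q).$$
The product of the last two numbers is
$$V^2-(1-p)^2+(q-r)^2+2iV(1-p)=2(1-p)(p-qr+iV).$$
Hence $y^*+z^*=\alpha$. Likewise $z^*+x^*=\beta$ and $x^*+y^*=\gamma$. So $(x^*,y^*,z^*)=(x,y,z)$, which gives both the range of the base angles and their tangents.

\smallskip

$(ii)$ By (1) and $(i)$,
$$\frac{\sin\delta}{\cos x}=-\frac{\cos(\alpha+x)}{\cos x}=\sin\alpha\,(\tan x-\cot\alpha)=\frac{(1-q)(1-r)}{\sin b\,\sin c}=\tan\frac b2\,\tan\frac c2 .$$

$(iii)$ Put $h=\cos(a/2)$ and $s=\sin(a/2)$. Choose orthonormal coordinates $(\xi,\eta,\zeta)$ in which $B=(h,s,0)$, $C=(h,-s,0)$ and $A=(u,v,w)$ with $w>0$. Then $1+p=2h^2$, $q+r=2hu$ and $V=2hsw$, so $(i)$ becomes $u+sw\tan x=h$. Thus the plane $ABC$ has the equation
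$$\xi+s\,\zeta\tan x=h.$$
Its distance from the origin is $\cos R=h/\sqrt{1+s^2\tan^2x}$, whence $\tan R=s/(h\cos x)$.

\smallskip

$(iv)$ In the same coordinates $A'=(u',v',-w')$ with $w'>0$. As in $(iii)$, we have $u'+sw'\tan x'=h$. The hypothesis on $A'$ says that $u'-sw'\tan x\leqslant h$. Subtracting, we get $\tan x+\tan x'\geqslant0$, that is, $x+x'\geqslant0$.
\end{proof}

\end{document}
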